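\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remarks}{\begin{trivlist}\item[]{\bf Remarks.}}{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\Box$\end{trivlist}}
\newcommand{\me}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\nz}{\mathbb N}
\newcommand{\rz}{\mathbb R}
\newcommand{\gz}{\mathbb Z}
\newcommand{\qz}{\mathbb Q}
\newcommand{\V}{\mathcal V}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{ON THE MEAN ABSORPTION TIMES AND THE SITE FREQUENCY SPECTRUM OF EXCHANGEABLE COALESCENTS}

\begin{abstract}
The mean absorption times of the block counting process of an exchangeable coalescent, the mean sojourn times of its fixation line and its expected site frequency spectrum are linear transforms of one another. We ask which linear inequalities these quantities satisfy for every $\Xi$-coalescent. We prove that, for a fixed sufficiently large sample size, no algorithm answers this question, even for the folded spectrum. Moreover, the cone of valid inequalities is universal: every bounded convex set defined by recursively enumerable rational linear inequalities is one of its rational affine sections, for a sample size depending only on the dimension. In contrast, validity is decidable when the number of simultaneous mergers is bounded, and it is decidable whether a given rational vector is the expected spectrum of some $\Xi$-coalescent.

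\vspace{2mm}
\noindent Keywords: absorption time; block counting process; exchangeable coalescent; fixation line; Hilbert's tenth problem; site frequency spectrum

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 60J90; 03D35 Secondary 92D15; 60E15
\end{abstract}

\section{Introduction}
Exchangeable coalescents are the genealogies of large neutral populations in which several groups of lineages may merge at once. By the work of M\"ohle and Sagitov \cite{ms} and Schweinsberg \cite{schw}, such a process $\Pi=(\Pi_t)_{t\ge0}$ is specified by a finite measure $\Xi$ on
\[
\Delta:=\Big\{x=(x_r)_{r\in\nz}\,:\,x_1\ge x_2\ge\cdots\ge0,\ |x|:=\sum_r x_r\le1\Big\}.
\]
Kingman's coalescent has $\Xi=\delta_0$, and the $\Lambda$-coalescents \cite{pitman,sagitov} are those with $x_2=0$ almost everywhere. We assume $\Xi\ne0$, write $\|x\|^2:=\sum_rx_r^2$ and put $\nu({\rm d}x):=\Xi({\rm d}x)/\|x\|^2$ on $\Delta\setminus\{0\}$. The simplex $\Delta$ is compact for this norm.

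Throw $i$ balls independently, each landing in box $r$ with probability $x_r$ and in no box with probability $1-|x|$. Let $Y(i,x)$ be the number of occupied boxes plus the number of balls outside the boxes. The number $N^{(i)}_t$ of blocks of $\Pi_t$ restricted to $\{1,\ldots,i\}$ is a Markov chain with rates
\begin{equation}\label{rates}
q_{ij}=\Xi(\{0\})\binom i2\delta_{j,i-1}+\int\pr(Y(i,x)=j)\,\nu({\rm d}x),\qquad j<i,
\end{equation}
see Gaiser and M\"ohle \cite{gm}. Extending work of H\'enard \cite{henard}, they show that this chain is Siegmund dual to the fixation line $L$ of the lookdown model, that is, $\pr(N_t^{(i)}\le j)=\pr(L_t^{(j)}\ge i)$. The absorption time $\tau_i:=\inf\{t\ge 0:N_t^{(i)}=1\}$ is therefore distributed as the time that $L^{(1)}$ needs to reach a level $\ge i$.

Let $\ell_{ni}$, $1\le i<n$, be the expected total length of the branches that have exactly $i$ descendants in a sample of size $n$. Up to the mutation rate, $(\ell_{ni})_i$ is the expected site frequency spectrum. For Kingman's coalescent $\ell_{ni}=2/i$ \cite{fu}. For general $\Xi$ the spectrum is an invertible linear transform of $(\me\tau_2,\ldots,\me\tau_n)$, see Spence, Kamm and Song \cite{sks}.

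These works compute the spectrum from $\Xi$. We ask for the constraints that it obeys whatever $\Xi$ is. Linear constraints are of particular interest, since the usual neutrality tests are built from linear statistics of the spectrum \cite{achaz}, and a statistic whose mean has the same sign for all $\Xi$ can be used against the whole model class. For $n=3$ the answer is short: $\ell_{31}\ge2\ell_{32}\ge0$. For Kingman's coalescent with varying population size, the set of expected spectra was studied by Rosen, Bhaskar, Roch and Song \cite{rbrs}. A question in the same spirit, on the possible laws of the number of blocks of an exchangeable partition, is studied by Zhu \cite{zhu}. We show that for large $n$ the linear constraints on the spectrum of a $\Xi$-coalescent admit no effective description.

Undecidability of inequalities was proved for graph densities by Hatami and Norine \cite{hn}, for symmetric functions in several groups of variables by Acevedo, Blekherman, Debus and Riener \cite{abdr}, and for a single group by Debus and Schabert \cite{ds}. We borrow from this line of work the reduction from Hilbert's tenth problem, in which integers appear as numbers of equal parts and constraints are enforced by penalty terms. The theorems themselves do not apply here, for two reasons. They allow arbitrary polynomials in the densities or power sums, whereas the spectrum supplies only $n-1$ numbers. Moreover, these numbers come from the inverse of the generator. They are not linear in $\Xi$, so an inequality cannot be tested one $x\in\Delta$ at a time.

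The article is organized as follows. Section \ref{results} states the results. In Section \ref{dirac} we construct a Dirac coalescent whose perturbations encode Diophantine problems. Section \ref{small} controls the effect of mixing such perturbations and of adding small mergers. The results are proved in Section \ref{proofs}. The appendix contains an interpolation lemma for Bernoulli sums.

\section{Results}\label{results}
For $p\in[0,1]$ let $B_1,B_2,\ldots$ be independent Bernoulli variables with mean $p$. For a summable real sequence $z$ put $Z_p(z):=\sum_rz_r(B_r-p)$. By the inequalities of Jensen and Khintchine,
\begin{equation}\label{khin}
(p(1-p))^{b/2}\|z\|^b\ \le\ \me Z_p(z)^b\ \le\ C_b\|z\|^b,\qquad b\in2\nz.
\end{equation}
Let $\bar\Delta$ be the set of all non-negative sequences with sum at most $1$, ordered or not. For $x\in\bar\Delta$ and a polynomial $f=f(y)$ define
\[
X_p(x):=p+Z_p(x)=p(1-|x|)+\sum_rx_rB_r,\qquad P_xf(p):=\me f(X_p(x)).
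\]
Mark each box, and each ball outside the boxes, with probability $p$. The probability that all $i$ balls are marked or lie in marked boxes is both $\me X_p(x)^i$ and $\me p^{Y(i,x)}$. Hence $P_xf$ is a polynomial of degree at most $\deg f$, and
\begin{equation}\label{deriv}
(P_xf)'(0)=(1-|x|)f'(0)+\sum_rf(x_r)\qquad\mbox{if }f(0)=0.
\end{equation}
By (\ref{rates}), the operator
\[
A_\Xi f:=\tfrac12\,\Xi(\{0\})\,y(1-y)f''+\int(P_xf-f)\,\nu({\rm d}x)
\]
satisfies $A_\Xi y^i=\sum_{j<i}q_{ij}(y^j-y^i)$. It is the generator of the moment dual of the block counting process, see \cite{bbmst}.

Let $\V_n$ be the space of real polynomials of degree at most $n$ that vanish at $0$ and $1$, with the supremum norm $\|\cdot\|_\infty$ over $[0,1]$. Define the linear \emph{Green functional} $G_\Xi$ on $\bigcup_n\V_n$ by $G_\Xi(y-y^i):=\me\tau_i$. The following facts are essentially known (compare \cite{sks}).

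\begin{proposition}[The Green functional]\label{green}
We have $\ell_{ni}=G_\Xi\big(\binom niy^i(1-y)^{n-i}\big)$, and $G_\Xi(y^j(1-y))$ is the mean time that $L^{(1)}$ spends in state $j$. The operator $A_\Xi$ is invertible on $\V_n$ and
\begin{equation}\label{key}
G_\Xi(A_\Xi f)=-f'(0),\qquad f\in\V_n.
\end{equation}
There is a measure $\mu_\Xi$ on $[0,1)$ of mass $1/\Xi(\Delta)$ such that $G_\Xi(y(1-y)\phi)=\int\phi\,{\rm d}\mu_\Xi$ for all polynomials $\phi$. On $\V_n$, both $A_\Xi$ and $G_\Xi$ depend continuously on $\Xi$ for the weak topology.
\end{proposition}

Define the cone of valid inequalities
\[
\mathcal C_n:=\Big\{c\in\rz^{n-1}\,:\,\sum_{i=1}^{n-1}c_i\ell_{ni}\ge0\mbox{ for every $\Xi$-coalescent}\Big\}.
\]
Call $c$ \emph{symmetric} if $c_i=c_{n-i}$ for all $i$. The statistic then depends only on the folded spectrum.

\begin{theorem}[Undecidability]\label{undec}
There is $n_0\in\nz$ such that for each fixed $n\ge n_0$ no algorithm decides whether a given symmetric vector $c\in\gz^{n-1}$ belongs to $\mathcal C_n$.
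\end{theorem}

\begin{theorem}[Universality]\label{univ}
For every $e\in\nz$ there is $n\in\nz$ such that the following are equivalent for every bounded set $\mathcal K\subset\rz^e$.
\begin{enumerate}
\item[(i)] There are $c^{(0)},\ldots,c^{(e)}\in\gz^{n-1}$ with $\mathcal K=\{s\in\rz^e:c^{(0)}+\sum_{l=1}^es_lc^{(l)}\in\mathcal C_n\}$.
\item[(ii)] There is a recursively enumerable set $\mathcal B\subseteq\gz^{e+1}$ with $\mathcal K=\{s\in\rz^e:b_0+\sum_{l=1}^eb_ls_l\ge0\mbox{ for all }b\in\mathcal B\}$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item[1.] By Proposition \ref{green} both theorems transfer to linear inequalities between the mean absorption times $\me\tau_2,\ldots,\me\tau_n$, and between the mean sojourn times of the fixation line in the states $1,\ldots,n-1$.
\item[2.] Take $e=1$. The parameters $s$ for which $c^{(0)}+sc^{(1)}$ is valid can form an interval whose left endpoint is any limit of a bounded increasing computable sequence of rationals. Sharp constants in such inequalities may thus be non-computable.
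\item[3.] Every invalid inequality is refuted by a finite computation with a rational $\Xi$. Hence, if ZFC is consistent, some valid inequality for $n=n_0$ has no proof in ZFC.
\end{enumerate}
\end{remarks}

Both theorems follow from the next result. Let $\mathcal P_{d,D}$ be the space of real polynomials in $d$ variables of degree at most $D$. Let $\mathcal P^+_{d,D}$ consist of those $R\in\mathcal P_{d,D}$ that are non-negative on $\nz_0^d$ and whose coefficients have absolute values summing to at most $1$.

\begin{theorem}[Embedding of Diophantine inequalities]\label{embed}
For all $d,D\in\nz$ there are $n\in\nz$ and an affine map $R\mapsto c(R)$ with rational coefficients, from $\mathcal P_{d,D}$ to the symmetric vectors in $\rz^{n-1}$, with the following properties.
\begin{enumerate}
\item[a)] If $R\in\mathcal P^+_{d,D}$, then $c(R)\in\mathcal C_n$.
\item[b)] If $R(k)<0$ for some $k\in\nz_0^d$, then $c(R)\notin\mathcal C_n$.
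\end{enumerate}
\end{theorem}

Our last result shows where the difficulty lies.

\begin{proposition}[Two decidable problems]\label{dec}
\begin{enumerate}
\item[a)] Given $n$, $r$ and $c\in\gz^{n-1}$, it is decidable whether $\sum_ic_i\ell_{ni}\ge0$ for all $\Xi$ concentrated on $\{x_{r+1}=0\}$.
\item[b)] Given $n$ and a vector in $\qz^{n-1}$, it is decidable whether this vector equals $(\ell_{ni})_i$ for some $\Xi$.
\end{enumerate}
\end{proposition}

\begin{remarks}
\begin{enumerate}
\item[1.] Part a) covers the $\Lambda$-coalescents ($r=1$). Together with Theorem \ref{undec} it shows that the number of simultaneous mergers needed to refute an invalid inequality has no computable bound in terms of $c$.
\item[2.] Our $n_0$ is very large, and we do not determine the smallest possible value. The theorems concern exact validity, not validity up to a prescribed error. The statistics that we construct are not centred under Kingman's coalescent, and we do not know whether Theorem \ref{undec} persists under that restriction.
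\end{enumerate}
\end{remarks}

\section{A Dirac coalescent and its perturbations}\label{dirac}
Fix $d,D\in\nz$ and write $\mathcal P^+:=\mathcal P^+_{d,D}$. Take $M\ge4$ and the functions $\Theta$ and $\Psi_R$ from Lemma \ref{app} in the appendix. Put
\[
w:=2M,\qquad K:=w+2,\qquad m:=w+K^2,\qquad n:=K4^m.
\]
The numbers $w,K,m$ are even. Constants $c,C>0$ and $O$-terms are uniform in $x\in\bar\Delta$, $p\in[0,1]$ and $R\in\mathcal P^+$. A polynomial $f$ is called symmetric if it equals $\check f:=f(1-\cdot)$. Note that $P_x$ commutes with $f\mapsto\check f$.

For $x\in\Delta\setminus\{0\}$ let $G_x$ be the Green functional of the Dirac coalescent with $\nu=\delta_x$. By (\ref{key}),
\begin{equation}\label{dir}
G_xf=f'(0)+G_x(P_xf).
\end{equation}
Using this twice, together with (\ref{deriv}) and the positivity of $G_x$, gives
\begin{equation}\label{dirlow}
G_xf\ge\sum_rf(x_r)\qquad\mbox{if $f\ge0$ on $[0,1]$.}
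\end{equation}

Let $\mathcal Q$ be the space of polynomials $Q(p,j_1,j_2)$ of degree less than $K$, and put $\mathcal J:=\{j\in\nz_0^2:K-1\le j_1+j_2\le m\}$. For $j\in\mathcal J$ define
\[
Q_{[j]}(p):=p^{j_1+j_2}(1-p)^{2m-j_1-j_2}Q(p,j_1,j_2).
\]
This polynomial lies in $\V_n$ and has multiple zeros at $0$ and $1$. The lemmas of this section are proved at its end.

\begin{lemma}[The base point]\label{base}
There is a rational $a=(a_1,\ldots,a_{2m},0,\ldots)$ with $a_1>\cdots>a_{2m}>0$ and $|a|=1$ that has the following properties.
\begin{enumerate}
\item[(i)] If $\sum_rk_ra_r=1$ with $k_r\in\{0,\ldots,4^m\}$, then $k_1=\cdots=k_{2m}=1$.
\item[(ii)] The rational functionals $Q\mapsto G_a(Q_{[j]}+\check Q_{[j]})$, $j\in\mathcal J$, span the dual space of $\mathcal Q$.
\end{enumerate}
\end{lemma}

Fix such an $a$. For $J\subseteq\{1,\ldots,2m\}$ put $a_J:=\sum_{r\in J}a_r$. By (i), applied with $k=1+1_J-1_{J'}$, these $4^m$ numbers are distinct. They form a set $E$ with $E=1-E$. Let $\Delta_a\subset\Delta$ be the finite set of sequences obtained by merging coordinates of $a$, including $a$ itself. With $J:=\{r\le2m:B_r=1\}$ we have
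\begin{equation}\label{split}
X_p(x)=a_J+U,\qquad U:=Z_p(x-a),\qquad x\in\bar\Delta.
\end{equation}
Put $\rho=\rho(x):=\|x-a\|$ and $g(y):=\prod_J(y-a_J)^K$. Let $h$ be the unique polynomial of degree less than $n$ with $h(a_J+y)=-a_J(1-a_J)+O(y^K)$ for all $J$, and put $h_0:=h-P_ah$. The polynomials $g,h,h_0$ are rational and symmetric and lie in $\V_n$. The polynomial $g$ will penalize frequencies outside $E$, and $h_0$ will single out $a$ within $\Delta_a$.

\begin{lemma}[The penalties]\label{pen}
\begin{enumerate}
\item[(i)] $\|P_xg\|_\infty+\|P_xh-P_ah\|_\infty\le C\rho^K$ and $G_a(P_xg)\ge c\rho^K-C\rho^{K+2}$.
\item[(ii)] If $x\in\Delta_a$, then $P_xh-P_ah=(\|x\|^2-\|a\|^2)\,y(1-y)$. The factor $\|x\|^2-\|a\|^2$ is positive unless $x=a$.
\item[(iii)] Let $E'\subseteq E$ have smallest positive element $p<1$. If $x\in\Delta\setminus\{0\}$ and $X_p(x)\in E'$ almost surely, then $x\in\Delta_a$.
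\end{enumerate}
\end{lemma}

Next we introduce coordinates around $a$. Let $I_1:=\{1,\ldots,m\}$ and $I_2:=\{m+1,\ldots,2m\}$. For $x\in\bar\Delta$ let $u_i$ be the average of $x_r-a_r$ over $r\in I_i$, and put $\bar x_r:=x_r-a_r-u_i$ for $r\in I_i$. Define
\[
\alpha:=-(u_1+u_2),\qquad\beta:=u_1-u_2,\qquad v:=\sum_{r\le2m}\bar x_r^2,\qquad z:=(x_r)_{r>2m},
\]
and $\sigma:=(\beta^2+v+\|z\|^2)^{1/2}$. Since $|a|=1$ we have $\alpha\ge0$. Also $c(\alpha+\sigma)\le\rho\le C(\alpha+\sigma)$. The integer variables will be the multiplicities of the entries of $z/\beta$.

Condition on $|J\cap I_1|=j_1$ and $|J\cap I_2|=j_2$. Then
\[
U=S+\eta+Z_p(z),\qquad S:=(j_1-mp)u_1+(j_2-mp)u_2,\qquad\eta:=\sum_{r\in J}\bar x_r,
\]
where the sets $J\cap I_i$ are independent uniform subsets of the given sizes. For $l\le w+1$, the moment $\me\eta^l$ is a polynomial in $(j_1,j_2)$ of degree at most $l$ with coefficients $O(v^{l/2})$. In particular,
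\[
\me\eta=0,\qquad\me\eta^2=\sum_{i=1}^2\frac{j_i(m-j_i)}{m(m-1)}\sum_{r\in I_i}\bar x_r^2.
\]
By the appendix, $\me Z_p(z)^l$ is a polynomial in $p$ of degree at most $l$ with coefficients $O(\|z\|^l)$. Hence, for $s\in\{w,w+1\}$, the conditional moment
\begin{equation}\label{Q}
Q^{s,x}(p,j_1,j_2):=\me(U^s\,|\,j_1,j_2)=\sum_{l=0}^s\binom sl\,\me\eta^l\ \me(S+Z_p(z))^{s-l}
\end{equation}
is an element of $\mathcal Q$. Its coefficients are $O(\rho^s)$ and homogeneous of degree $s$ in $x-a$. Let $\mathcal W_s$ be the space of functions $x\mapsto\lambda(Q^{s,x})$, where $\lambda$ is a linear functional on $\mathcal Q$. We call such a function rational if $\lambda$ is rational.

\begin{lemma}[Test forms]\label{forms}
There are rational $V\in\mathcal W_w$ and $V'\in\mathcal W_{w+1}$ and a rational linear map $R\mapsto W_R$ from $\mathcal P_{d,D}$ to $\mathcal W_w$ with the following properties.
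\begin{enumerate}
\item[(i)] $V+W_R\ge\sigma^w$ on $\bar\Delta$ for all $R\in\mathcal P^+$.
\item[(ii)] If $R(k)<0$ for some $k\in\nz_0^d$, then there is a finitely supported sequence $x'$ such that, for small $\delta>0$, $a+\delta x'\in\Delta$ and $(V+W_R)(a+\delta x')$ is a fixed negative multiple of $\delta^w$.
\item[(iii)] $V'\ge\rho^{w+1}-C\sigma^{w+1}$ on $\bar\Delta$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Realization in the spectrum]\label{real}
Let $s\in\{w,w+1\}$ and let $W\in\mathcal W_s$ be rational. There is a rational symmetric $f\in\V_n$ with $f(y)=O(y^K)$ at $0$ such that
\[
\|P_xf\|_\infty\le C\rho^s\qquad\mbox{and}\qquad G_a(P_xf)=W(x)+O(\rho^K),\qquad x\in\bar\Delta.
\]
\end{lemma}
We denote by $f_V$ and $f_{V'}$ the polynomials so obtained from $V$ and $V'$. We define $f_R$ by applying the lemma to $W_R$ for each monomial $R$ and extending linearly.

\begin{proof} (of Lemma \ref{base})
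We first verify (ii) with $a$ replaced by the sequence $x^\circ$ that has $K+1$ coordinates equal to $1/(K+1)$. Put $p_l:=l/(K+1)$. By (\ref{dir}) and (\ref{dirlow}) there are $\omega_1,\ldots,\omega_K>0$ such that $G_{x^\circ}(\phi+\check\phi)=\sum_{l=1}^K\omega_l\phi(p_l)$ whenever $\phi$ has multiple zeros at $0$ and $1$.

Suppose that all the functionals vanish at $Q$. Write $Q=\sum_{i<K}j_1^iQ_i(p,k)$ with $k=j_1+j_2$. For each $k\in\{K-1,\ldots,m\}$ the variable $j_1$ takes at least $K$ values. Therefore, for each $i$ and each such $k$,
\[
\sum_{l=1}^K\omega_l(1-p_l)^{2m}\Big(\frac{p_l}{1-p_l}\Big)^kQ_i(p_l,k)=0.
\]
As a sequence in $k$, the left side satisfies a linear recurrence of order $K^2$ with non-zero characteristic roots. It vanishes at $K^2$ consecutive integers, hence identically. The bases $p_l/(1-p_l)$ are distinct, so $Q_i(p_l,\cdot)=0$ for $l=1,\ldots,K$. Thus $Q=0$, which proves the spanning property.

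By continuity of $x\mapsto G_x$, this property persists in a neighbourhood of $x^\circ$. The neighbourhood meets $\{a_1>\cdots>a_{2m}>0,\ \sum_{r\le 2m}a_r=1\}$ in a non-empty relatively open set. Condition (i) excludes finitely many hyperplanes, so a rational point remains. For rational $a$ the functional $G_a$ is rational by (\ref{dir}).
\end{proof}

\begin{proof} (of Lemma \ref{pen})
The upper bounds in (i) follow from (\ref{split}) and (\ref{khin}). Since $g\ge0$ and each $a_J$ is a zero of order exactly $K$, we have $g(a_J+y)\ge cy^K-Cy^{K+2}$ for $|y|\le1$. By (\ref{dirlow}) and (\ref{khin}),
\[
G_a(P_xg)\ge P_xg(a_{2m})\ge c\rho^K-C\rho^{K+2}.
\]
If $x\in\Delta_a$, then $X_p(x)\in E$, and $h=-y(1-y)$ on $E$. So $P_xh(p)=-p(1-p)(1-\|x\|^2)$, which gives (ii).

For (iii), the support of $X_p(x)$ contains $p(1-|x|)$. Since $p$ is minimal and $x\ne0$, this forces $|x|=1$. The support then contains every coordinate and every partial sum of $x$. So $x$ has at most $4^m$ positive coordinates, each of the form $x_l=a_{J_l}$. By Lemma \ref{base}\,(i) the sets $J_l$ partition $\{1,\ldots,2m\}$.
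\end{proof}

\begin{proof} (of Lemma \ref{forms})
We use three kinds of elements of the spaces $\mathcal W_s$.

First, evaluate (\ref{Q}) at rational $p\in[0,1]$ and arbitrary rational $j_1,j_2$. This gives $\me(t_1u_1+t_2u_2+Z_p(z))^s+O(v\rho^{s-2})$ for arbitrary rational $t_1,t_2$. The powers $(t_1u_1+t_2u_2+y)^s$ span all forms of degree $s$ in $(u_1,u_2,y)$. Hence, for every rational form $\Phi$ of degree $s$, there is a rational element of $\mathcal W_s$ equal to
\begin{equation}\label{first}
\me\,\Phi(\alpha,\beta,Z_p(z))+O(v\rho^{s-2}).
\end{equation}

Second, put $s=w$, $p=0$ and $j_1=j_2=j$ in (\ref{Q}), so that $Z_p(z)=0$ and $S=-j\alpha$. The coefficient of $j^{w-1}$, multiplied by $(m-1)/\binom w2$, is a rational $V_1\in\mathcal W_w$ with $V_1=v\alpha^{w-2}+O(v^{3/2}\rho^{w-3})$. Since $v\le\sigma^2$, Young's inequality yields
\[
V_1\ge\tfrac12v\alpha^{w-2}-C\sigma^w.
\]

Third, evaluate at $p=1/2$, $j_1=m/2+1$ and $j_2=m/2-1$. This gives $V_2:=\me(\beta+\eta+Z_{1/2}(z))^w\in\mathcal W_w$, and $V_2\ge c\sigma^w$ by Jensen's inequality.

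Since $M\le w-4$, the functions
\[
H_0:=\alpha^4\beta^{w-4}\,\Theta(z/\beta),\qquad H_R':=\alpha^2\beta^{w-2}\,\Psi_R(z/\beta)
\]
are sums of terms $\me\,\Phi(\alpha,\beta,Z_p(z))$ with $\Phi$ of degree $w$. In particular they extend continuously to $\beta=0$. By (\ref{first}) choose $V_0,W_R\in\mathcal W_w$, the latter linear in $R$, that differ from $H_0$ and $H'_R$ by $O(v\rho^{w-2})$.

Let $R\in\mathcal P^+$. Lemma \ref{app}\,(ii) and minimization over $\alpha^2\sqrt\Theta$ give
\begin{align*}
H_0+H'_R&\ge\alpha^4\beta^{w-4}\Theta-C\alpha^2\beta^{w-2}\sqrt\Theta\,(1+\|z/\beta\|)^M\\
&\ge-\tfrac14C^2(|\beta|+\|z\|)^w,
\end{align*}
where $\Theta=\Theta(z/\beta)$. As $v\rho^{w-2}\le C(v\alpha^{w-2}+\sigma^w)$, it follows that $V_0+W_R\ge-C(v\alpha^{w-2}+\sigma^w)$. Thus (i) holds for $V:=V_0+\lambda_1V_1+\lambda_2V_2$, where first the integer $\lambda_1$ and then the integer $\lambda_2$ is chosen large.

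For (ii), let $\zeta$ be the non-increasing sequence of type $k$ (see the appendix). For $T\ge|\zeta|/m$ let $x'$ consist of $m$ entries $(1-T)/2$, then $m$ entries $(-1-T)/2$, and then $\zeta$. For small $\delta$ the point $a+\delta x'$ lies in $\Delta$ and has $\alpha=\delta T$, $\beta=\delta$, $v=0$ and $z=\delta\zeta$. All $O$-terms above vanish there, as do $V_1$ and $\Theta(\zeta)$. So
\[
(V+W_R)(a+\delta x')=\delta^w\big(T^2R(k)+\lambda_2\,\me(1+Z_{1/2}(\zeta))^w\big),
\]
and the bracket is negative for large $T$.

Finally, (\ref{first}) provides an element $\alpha^{w+1}+O(v\rho^{w-1})$ of $\mathcal W_{w+1}$. By Young's inequality it is at least $\frac12\alpha^{w+1}-C\sigma^{w+1}$. Since $\alpha\ge0$, a large multiple of it satisfies (iii).
\end{proof}

\begin{proof} (of Lemma \ref{real})
Let $W(x)=\lambda(Q^{s,x})$. By Lemma \ref{base}\,(ii) there are rational numbers $\gamma_j$ with
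\[
\lambda(Q)=\sum_{j\in\mathcal J}\gamma_j\,G_a(Q_{[j]}+\check Q_{[j]}),\qquad Q\in\mathcal Q.
\]
Put $\gamma_j:=0$ for $j\notin\mathcal J$. By Hermite interpolation there is a rational polynomial $\phi$ of degree less than $n$ such that, for every $J$ and $j_i:=|J\cap I_i|$,
\[
\phi(a_J+y)=\gamma_j\binom m{j_1}^{-1}\binom m{j_2}^{-1}y^s+O(y^K).
\]
In particular $\phi$ vanishes to order $K$ at $0$ and at $1$. By (\ref{split}) and (\ref{khin}),
\[
\Big\|P_x\phi-\sum_{j\in\mathcal J}\gamma_jQ^{s,x}_{[j]}\Big\|_\infty\le C\rho^K.
\]
Both terms lie in $\V_n$, on which $G_a$ is bounded. Hence $f:=\phi+\check\phi$ has the required properties.
\end{proof}

\section{Coalescents with additional small mergers}\label{small}
Let $0<\varepsilon\le\min(\|a\|,1-\|a\|)/3$. Call $\Xi$ \emph{$\varepsilon$-admissible} if it is concentrated on $\{\|x-a\|<\varepsilon\}\cup\{\|x\|<\varepsilon\}$ and
\[
\nu(\|x-a\|<\varepsilon)=1,\qquad\Xi(\|x\|<\varepsilon)\le\varepsilon.
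\]
The second part may contain a Kingman component and may have infinite $\nu$-mass. In this section $G:=G_\Xi$, and constants do not depend on $\Xi$ or $\varepsilon$. Norms of functionals are taken on $\V_n$, so $\|G\|\le C$ by Proposition \ref{green}. The idea is to absorb the small mergers into the next large one.

\begin{lemma}[Renewal equation]\label{renew}
For every $\varepsilon$-admissible $\Xi$ there are random elements $\xi\in\Delta$ and $\chi\in\bar\Delta$ such that
\begin{equation}\label{ren}
Gf=\me(P_\xi f)'(0)+\me\,G(P_\chi f),\qquad f\in\V_n,
\end{equation}
and, with $\rho:=\rho(\chi)$,
\[
\me\|\xi\|^K\le C\,\me\rho^K,\qquad\me\rho^{K+2}\le C\varepsilon\,\me\rho^K,\qquad\|G-G_a\|\le C\,\me\rho\le C'\sqrt\varepsilon.
\]
\end{lemma}

\begin{lemma}[Local inequalities]\label{local}
There are $\varepsilon>0$ and $\lambda_0,\lambda'\in\nz$ such that, with $f_*:=f_V+\lambda'f_{V'}$, every $\varepsilon$-admissible $\Xi$ satisfies
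\[
G(h_0+\lambda_0g)\ge0\qquad\mbox{and}\qquad G(f_*+f_R+\lambda_0g)\ge0,\quad R\in\mathcal P^+.
\]
\end{lemma}

\begin{proof} (of Lemma \ref{renew})
Let $\Xi_2$ be the restriction of $\Xi$ to $\{\|x\|<\varepsilon\}$, and put $\kappa:=\Xi_2(\Delta)$ and $A_2:=A_{\Xi_2}$. Let $\xi$ be the ranked block frequencies of a $\Xi_2$-coalescent at an independent standard exponential time, with $\xi=0$ if $\kappa=0$. By (\ref{semi}) below, $\mathcal R:=(I-A_2)^{-1}=\me P_\xi$ on polynomials. Let $x$ be independent of $\xi$, with law $\nu$ restricted to $\{\|x-a\|<\varepsilon\}$. Then $A_\Xi=\me P_x-\mathcal R^{-1}$, and (\ref{key}) applied to $\mathcal Rf$ gives
\[
Gf=\me(P_\xi f)'(0)+\me\,G(P_xP_\xi f).
\]

Given $(x,\xi)$, put each mass $\xi_l$ independently into box $r$ with probability $x_r$, and leave it alone with probability $1-|x|$. Add the mass $x_r(1-|\xi|)$ to box $r$. Let $\chi$ list the masses in the boxes $1,\ldots,2m$, followed by those in the other boxes and those left alone.

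Now mark the entries of $\chi$ independently with probability $p$. Given $x$, $\xi$ and the marks $B_r$ of the boxes, the masses $\xi_l$ end up marked independently with probability $y:=X_p(x)$. Hence $X_p(\chi)=y+Z_y(\xi)$. This proves (\ref{ren}), and it also shows that
\begin{equation}\label{two}
Z_p(\chi-a)=Z_p(x-a)+Z_y(\xi),
\end{equation}
where the last term is conditionally centred.

For even $b$, Taylor's formula with integral remainder gives
\begin{equation}\label{breg}
c\,t^b\ \le\ (s+t)^b-s^b-bs^{b-1}t\ \le\ C(s^{b-2}t^2+t^b),\qquad s,t\in\rz.
\end{equation}
Take $p=1/2$ in (\ref{two}). Then $y$ is independent of $\xi$ and $\me\,y(1-y)=(1-\me\|x\|^2)/4\ge c$. So (\ref{khin}) and (\ref{breg}) yield, for $b\in\{2,K,K+2\}$,
\begin{equation}\label{comp}
c\,\me\rho(\chi)^b\ \le\ \me\rho(x)^b+\me\|\xi\|^b\ \le\ C\,\me\rho(\chi)^b.
\end{equation}
This contains the first estimate. Since $\me\|\xi\|^2=\kappa/(1+\kappa)\le\varepsilon$, it also gives $\me\rho(\chi)^2\le C\varepsilon$.

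For the second estimate put $\phi_b(y):=(y-1/2)^b$, $M_b:=\mathcal R\phi_b(1/2)=\me Z_{1/2}(\xi)^b$ and $\kappa_b:=\int\|x\|^{b-2}\,\Xi_2({\rm d}x)$. From $\mathcal R=I+\mathcal RA_2$ we obtain $M_b=\mathcal RA_2\phi_b(1/2)$. By (\ref{breg}) and (\ref{khin}), on $[0,1]$,
\[
A_2\phi_{K+2}\le C(\kappa\phi_K+\varepsilon^2\kappa_K),\qquad A_2\phi_K\ge c\,(y(1-y))^{K/2}\kappa_K.
\]
The operator $\mathcal R$ is a Markov kernel that maps $y(1-y)$ to $y(1-y)/(1+\kappa)$. So Jensen's inequality and the second bound give $M_K\ge c\kappa_K$. The first bound then gives $M_{K+2}\le C\varepsilon M_K$, and hence $\me\|\xi\|^{K+2}\le C\varepsilon\,\me\|\xi\|^K$ by (\ref{khin}). As $\rho(x)<\varepsilon$, the second estimate follows from (\ref{comp}).

Finally, (\ref{ren}) and (\ref{dir}) imply
\[
(G-G_a)(f-P_af)=\me\big((P_\xi f)'(0)-f'(0)\big)+\me\,G(P_\chi f-P_af).
\]
By (\ref{deriv}) and (\ref{split}), the right side is at most $C\|f\|_\infty(\me\|\xi\|^2+\me\rho(\chi))$ in absolute value. By (\ref{comp}), $\me\|\xi\|^2\le C\,\me\rho(\chi)$. Since $I-P_a$ is invertible on $\V_n$, the third estimate follows.
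\end{proof}

\begin{proof} (of Lemma \ref{local})
Write $\rho=\rho(\chi)$. Since $g\ge0$, equation (\ref{ren}) and Lemma \ref{pen}\,(i) give
\[
Gg\ \ge\ \me\,G(P_\chi g)\ \ge\ c\,\me\rho^K-C\,\me\rho^{K+2}-C\|G-G_a\|\,\me\rho^K.
\]
By Lemma \ref{renew} we can fix $\varepsilon$ so small that $Gg\ge\frac c2\,\me\rho^K$. It remains to bound $Gh_0$ and $G(f_*+f_R)$ from below by $-C\,\me\rho^K$.

If $f(y)=O(y^K)$ at $0$, then $|\me(P_\xi f)'(0)|\le C\,\me\|\xi\|^K\le C'\,\me\rho^K$ by (\ref{deriv}). This applies to $h$, $f_V$, $f_{V'}$ and $f_R$. In particular,
\[
Gh_0=\me(P_\xi h)'(0)+\me\,G(P_\chi h-P_ah)=O(\me\rho^K).
\]
Next, Lemmas \ref{real} and \ref{renew} and H\"older's inequality give
\begin{align*}
|\me(G-G_a)(P_\chi(f_V+f_R))|&\le C\,\me\rho\ \me\rho^w\le C\,\me\rho^{w+1},\\
|\me(G-G_a)(P_\chi f_{V'})|&\le C\,\me\rho\ \me\rho^{w+1}\le C\,\me\rho^K.
\end{align*}
Let $\lambda'$ be an integer exceeding the constant in the first line. By (\ref{ren}) and Lemmas \ref{real} and \ref{forms}, with $\sigma=\sigma(\chi)$,
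\begin{align*}
G(f_*+f_R)&\ge\me\big((V+W_R+\lambda'V')(\chi)-\lambda'\rho^{w+1}\big)-C\,\me\rho^K\\
&\ge\me(\sigma^w-C\sigma^{w+1})-C\,\me\rho^K.
\end{align*}
Now $\sigma^w-C\sigma^{w+1}\ge-\frac14C^2\sigma^{w+2}\ge-C'\rho^K$, which finishes the proof.
\end{proof}

\section{Proofs}\label{proofs}
\begin{proof} (of Proposition \ref{green})
Let $F_t=(F_{t,r})_r\in\Delta$ be the ranked block frequencies of $\Pi_t$. By Kingman's paintbox theorem \cite{kingman}, given $F_t=x$, the restriction of $\Pi_t$ to $\{1,\ldots,i\}$ is distributed as the partition formed by the $i$ balls. Therefore
\begin{equation}\label{semi}e^{tA_\Xi}y^i=\me\,y^{N_t^{(i)}}=\me P_{F_t}y^i.
\end{equation}
In the basis $(y-y^i)_{2\le i\le n}$ the operator $A_\Xi$ is triangular with negative diagonal entries. Since $\pr(\tau_i>t)=(e^{tA_\Xi}(y-y^i))'(0)$, we obtain
\[
G_\Xi f=\int_0^\infty\me(P_{F_t}f)'(0)\,{\rm d}t=((-A_\Xi)^{-1}f)'(0).
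\]
This is (\ref{key}). By (\ref{deriv}) we can take
\[
\mu_\Xi:=\int_0^\infty\me\Big((1-|F_t|)\delta_0+\sum_rF_{t,r}(1-F_{t,r})\delta_{F_{t,r}}\Big)\,{\rm d}t,
\]
which has mass $\me\tau_2=1/\Xi(\Delta)$. For $f=\binom niy^i(1-y)^{n-i}$, the right side of (\ref{deriv}) is the expected number of blocks of size $i$ formed by $n$ balls. This gives the formula for $\ell_{ni}$. By Siegmund duality, the mean sojourn time of $L^{(1)}$ in $j$ is $\me\tau_{j+1}-\me\tau_j$.

Finally, $A_\Xi=\int A_{\delta_x}\,\Xi({\rm d}x)$. The map $x\mapsto A_{\delta_x}$ is continuous on $\Delta$, because
\begin{equation}\label{cont}
\|P_xf-P_{x'}f\|_\infty\le\|f'\|_\infty\|x-x'\|,\qquad\|A_{\delta_x}f-A_{\delta_0}f\|_\infty\le C\|f'''\|_\infty\|x\|
\end{equation}
by Taylor's formula and (\ref{khin}). Weak continuity follows.
\end{proof}

\begin{proof} (of Theorem \ref{embed})
We use the following fact twice. If $\phi\ge0$ and $\psi$ are continuous on a compact space and $\psi>0$ on $\{\phi=0\}$, then $\psi+\lambda\phi>0$ for large $\lambda$.

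Multiplying $\Xi$ by a constant does not change the sign of $G_\Xi f$. So we work on the weakly compact set $\mathcal M$ of measures of mass $\|a\|^2$. It contains $\Xi_a:=\|a\|^2\delta_a$, whose Green functional is $G_a$. Take $\varepsilon,\lambda_0,f_*$ from Lemma \ref{local}, and let $\mathcal F$ be the bounded set $\{f_*+f_R+\lambda_0g:R\in\mathcal P^+\}$.

\vspace{2mm}
{\bf Step 1.} {\it If $\Xi\in\mathcal M\setminus\{\Xi_a\}$ and $G_\Xi g=0$, then $G_\Xi h_0>0$.}

The measure $\mu_\Xi$ is concentrated on $E$. Let $E'$ be the union of its support with $\{0,1\}$, and put $\phi(y):=\prod_{t\in E'}(y-t)^2$. Then $G_\Xi\phi=0=\phi'(0)$, and (\ref{key}) gives
\[
0=\tfrac12\,\Xi(\{0\})\int\phi''\,{\rm d}\mu_\Xi+\int G_\Xi(P_x\phi)\,\nu({\rm d}x).
\]
Since $\phi\ge0$, and $\phi''>0$ on $E'$, we conclude that $\Xi(\{0\})=0$ and that $G_\Xi(P_x\phi)=0$ for $\nu$-almost every $x$.

If $E'=\{0,1\}$, then $\mu_\Xi$ is a multiple of $\delta_0$, and (\ref{deriv}) forces $x=(1,0,\ldots)\in\Delta_a$. Otherwise the smallest positive element $p$ of $E'$ is an atom of $\mu_\Xi$. Then $X_p(x)\in E'$ almost surely, and $x\in\Delta_a$ by Lemma \ref{pen}\,(iii). In both cases $\nu$ is a finite measure on $\Delta_a$.

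As $h'(0)=0$, equation (\ref{key}) gives $\nu(\Delta_a)G_\Xi h=\int G_\Xi(P_xh)\,\nu({\rm d}x)$. By Lemma \ref{pen}\,(ii),
\[
\nu(\Delta_a)\,G_\Xi h_0=G_\Xi(y(1-y))\int(\|x\|^2-\|a\|^2)\,\nu({\rm d}x)>0.
\]

{\bf Step 2.} {\it Measures near $\Xi_a$.}

Let $\Delta'$ be the compact set $\{x\in\Delta:\|x\|\ge\varepsilon,\ \|x-a\|\ge\varepsilon\}$, and let $\Xi'$ be the restriction of $\Xi$ to $\Delta\setminus\Delta'$. As $\Xi\to\Xi_a$ we have $\Xi'\to\Xi_a$, and a constant multiple of $\Xi'$ is eventually $\varepsilon$-admissible. Applying (\ref{key}) to $(-A_{\Xi'})^{-1}f$, for both $\Xi$ and $\Xi'$, yields
\begin{equation}\label{pert}
G_\Xi f=G_{\Xi'}f+\int_{\Delta'}G_\Xi\big((P_x-I)(-A_{\Xi'})^{-1}f\big)\,\nu({\rm d}x).
\end{equation}
As $\Xi\to\Xi_a$, the integrand converges to
\[
D_f(x):=G_a\big((P_x-I)(I-P_a)^{-1}f\big),
\]
uniformly in $x$ and in bounded $f\in\V_n$.

Since $P_ag=0$ and $G_ag=0$, we have $D_g(x)=G_a(P_xg)\ge P_xg(a_{2m})\ge0$. By Lemma \ref{pen}\,(iii), the zeros of $D_g$ in $\Delta'$ lie in $\Delta_a\setminus\{a\}$. At such points $D_{h_0}(x)=G_a(P_xh-P_ah)>0$, by (\ref{dir}) and Lemma \ref{pen}\,(ii). Hence there is an integer $\lambda_1\ge\lambda_0$ such that $h_1:=h_0+\lambda_1g$ satisfies $D_{h_1}>0$ on $\Delta'$. Choose $\lambda_2\in\nz$ such that $D_{f+\lambda_2h_1}\ge1$ on $\Delta'$ for all $f\in\mathcal F$. By (\ref{pert}) and Lemma \ref{local} there is an open neighbourhood $\mathcal U$ of $\Xi_a$ in $\mathcal M$ such that
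\[
G_\Xi h_1\ge0\quad\mbox{and}\quad G_\Xi(f+\lambda_2h_1)\ge0,\qquad\Xi\in\mathcal U,\ f\in\mathcal F.
\]

{\bf Step 3.} {\it Proof of part a).}

By Step 1 there is $\lambda_3\in\nz$ such that $G_\Xi(h_1+\lambda_3g)>0$ on the compact set $\mathcal M\setminus\mathcal U$. On $\mathcal U$ this quantity is non-negative. So for large $\lambda_4\in\nz$ the polynomial
\[
\bar f_R:=f_*+f_R+\lambda_0g+\lambda_2h_1+\lambda_4(h_1+\lambda_3g)
\]
satisfies $G_\Xi\bar f_R\ge0$ for all $\Xi\in\mathcal M$ and $R\in\mathcal P^+$. Let $c(R)$ be the coefficient vector of $\bar f_R$ in the basis $\binom niy^i(1-y)^{n-i}$, $1\le i<n$, of $\V_n$. It is symmetric and is a rational affine function of $R$. By Proposition \ref{green}, $\sum_ic_i(R)\ell_{ni}=G_\Xi\bar f_R$, and part a) follows.

\vspace{2mm}
{\bf Step 4.} {\it Proof of part b).}

Let $x:=a+\delta x'$ be as in Lemma \ref{forms}\,(ii), and let $\delta\to0$ with $R$ fixed. By (\ref{key}) and (\ref{cont}), $\|G_x-G_a\|=O(\delta)$. By (\ref{dir}) and Lemma \ref{pen}\,(i), $G_xg=G_x(P_xg)$ and $G_xh_0=G_x(P_xh-P_ah)$ are $O(\delta^K)$. By (\ref{dir}) and Lemma \ref{real},
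\[
G_x(f_*+f_R)=G_x(P_x(f_*+f_R))=(V+W_R)(x)+O(\delta^{w+1}).
\]
Hence $G_x\bar f_R<0$ for small $\delta$.
\end{proof}

The next two proofs use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{mat}. It states that every recursively enumerable subset of $\gz^l$ has the form $\{b:P(b,k)=0\mbox{ for some }k\in\nz_0^d\}$, where $P$ is a polynomial with integer coefficients.

\begin{proof} (of Theorem \ref{undec})
Choose $P$ such that $\mathcal S:=\{u\in\gz:P(u,k)=0\mbox{ for some }k\in\nz_0^d\}$ is not recursive. Let $R_u$ be the polynomial $2P(u,\cdot)^2-1$, divided by the sum of the absolute values of its coefficients. Its degree is bounded by some $D$ independent of $u$. If $u\notin\mathcal S$, then $R_u\in\mathcal P^+_{d,D}$. If $u\in\mathcal S$, then $R_u$ takes a negative value on $\nz_0^d$.

Let $n_0$ and $c(\cdot)$ be given by Theorem \ref{embed}. Then $c(R_u)\in\mathcal C_{n_0}$ if and only if $u\notin\mathcal S$. The map $c(\cdot)$ is specified by finitely many fixed rational numbers, so a positive integer multiple of $c(R_u)$ with integer entries can be computed from $u$. This proves the claim for $n_0$. For $n>n_0$, expand the same polynomial $\bar f_{R_u}$ in the corresponding basis of $\V_n\supset\V_{n_0}$.
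\end{proof}

\begin{proof} (of Theorem \ref{univ})
The finitely supported measures with rational weights on rational, finitely supported points of $\Delta$ are weakly dense. They can be enumerated, and their spectra are computable rational vectors. By continuity it suffices to test these measures, so (i) implies (ii) for every $n$.

For the converse, apply the theorem quoted above to a universal recursively enumerable set. We obtain a polynomial $P$, depending only on $e$, such that every recursively enumerable $\mathcal B\subseteq\gz^{e+1}$ equals $\{b:P(u,b,k)=0\mbox{ for some }k\}$ for some integer $u$. Let $\mathcal K$ satisfy (ii), and choose $T\in\nz$ with $\mathcal K\subseteq[-T,T]^e$. Put
\[
R_s(b,k):=b_0+\sum_{l=1}^eb_ls_l+T\Big(\sum_{l=0}^eb_l^2\Big)P(u,b,k)^2,
\]
where each $b_l$ is written as a difference of two variables in $\nz_0$. The degree and the number of variables depend only on $e$.

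If $s\notin\mathcal K$, then $R_s$ takes a negative value. If $s\in\mathcal K$, then $R_s\ge0$: where $P=0$ this holds because $b\in\mathcal B$, and elsewhere because $b_l^2\ge|b_l|$. Multiply all $R_s$ by one positive rational number so that their coefficients have absolute sum at most $1$ for $s\in[-T,T]^e$. Theorem \ref{embed} then gives $\mathcal K=\{s:c(R_s)\in\mathcal C_n\}$, with $n$ depending only on $e$. Since $s\mapsto c(R_s)$ is affine and rational, clearing denominators yields (i).
\end{proof}

\begin{proof} (of Proposition \ref{dec})
Normalize $\Xi(\Delta)=1$. The restriction of $A_\Xi$ to $\V_n$ lies in the convex hull of the operators $A_{\delta_x}$, with $x$ in the support of $\Xi$. By Carath\'eodory's theorem we may assume that $\Xi$ has at most $n^2$ atoms. If each atom has at most $r$ positive coordinates, then by (\ref{key}) the spectrum is a semialgebraic function of finitely many real parameters. Part a) follows from Tarski's decision procedure \cite{tarski}.

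For b) we may rescale the given vector so that it prescribes $\me\tau_2=1$; if the prescribed value is not positive, the answer is no. We run two procedures in parallel.

The first uses Tarski's procedure to search, for $r=1,2,\ldots$, for a suitable $\Xi$ on $\{x_{r+1}=0\}$. It succeeds whenever the vector is a spectrum. Indeed, on $\V_n$ the operator $A_{\delta_x}$ depends only on the first $n$ power sums of $x$. If $x$ has infinitely many positive coordinates, choose $n$ of them with distinct values. The Jacobian of the power sums in these coordinates is a non-zero multiple of a Vandermonde determinant. So a far tail of $x$ can be deleted, and these coordinates adjusted, without changing the power sums.

The second procedure detects vectors that are not spectra. The vector defines a rational functional $G$ on $\V_n$. It is a spectrum if and only if the rational affine space $\{A:G(Af)=-f'(0)\mbox{ for all }f\in\V_n\}$ meets the compact convex set $\{A_\Xi:\Xi(\Delta)=1\}$. Rounding the coordinates of $x$ down to multiples of $1/l$ moves $x$ by at most $l^{-1/2}$ and produces finitely many points. By (\ref{cont}), the convex set is thus approximated by rational polytopes with computable errors tending to $0$. If the two sets are disjoint, they have positive distance, and linear programming confirms this for some $l$.
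\end{proof}

\section{Appendix}
We show that moments of Bernoulli sums can read off multiplicities. Put $\Lambda(p,\theta):=\log(1-p+pe^\theta)-p\theta$. For a summable real sequence $z$,
\begin{equation}\label{mgf}
\sum_{l\ge0}\me Z_p(z)^l\,\frac{\theta^l}{l!}=\exp\Big(\sum_r\Lambda(p,\theta z_r)\Big).
\end{equation}
The expansion of $\Lambda$ in $\theta$ starts with $\theta^2$, and the coefficient of $\theta^l$ is a rational polynomial in $p$ of degree $l$. Moreover, $\Lambda(p,\theta)=p(e^\theta-1-\theta)+O(p^2)$. Hence $\me Z_p(z)^l$ is a polynomial in $p$ of degree at most $l$ with coefficients $O(\|z\|^l)$. For $l\ge2$ the coefficient of $p$ is $\sum_rz_r^l$.

Let $\mathcal Z_M$ be the rational span of the functions $z\mapsto\me Z_p(z)^l$ with $p\in\qz\cap[0,1]$ and $0\le l\le M$. By Lagrange interpolation, it contains the coefficient of $p^j$ in $\me Z_p(z)^l$ for all $j$ and all $l\le M$.

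Fix $d,D\in\nz$ and put $y_i:=(D+1)^{i-1}$ for $1\le i\le d$. We say that $z$ has \emph{type} $k\in\nz_0^d$ if exactly $k_i$ of its entries equal $y_i$, for each $i$, and all other entries are $0$.

\begin{lemma}\label{app}
There are $M\ge4$, a non-negative function $\Theta\in\mathcal Z_M$ and a linear map $R\mapsto\Psi_R$ on $\mathcal P_{d,D}$, with $\Psi_R\in\mathcal Z_M$ for rational $R$, such that the following hold.
\begin{enumerate}
\item[(i)] If $z$ has type $k$, then $\Theta(z)=0$ and $\Psi_R(z)=R(k)$.
\item[(ii)] $\Psi_R(z)\ge-C\sqrt{\Theta(z)}\,(1+\|z\|)^M$ for all summable $z$ and all $R\in\mathcal P^+_{d,D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi_i(\theta):=e^{\theta y_i}-1-\theta y_i$. If $z$ has type $k$, the coefficient of $p^j$ in (\ref{mgf}) is a polynomial in $k$ of degree at most $j$. Its homogeneous part of degree $j$ is
\[
\frac1{j!}\Big(\sum_{i=1}^dk_i\varphi_i(\theta)\Big)^j=\sum_{\gamma_1+\cdots+\gamma_d=j}\ \prod_{i=1}^d\frac{k_i^{\gamma_i}\varphi_i(\theta)^{\gamma_i}}{\gamma_i!}.
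\]
As $\theta\to\infty$ we have $\prod_i\varphi_i(\theta)^{\gamma_i}\sim\exp(\theta\sum_i\gamma_iy_i)$. For $j\le D$ these exponents are distinct, by uniqueness of expansions in base $D+1$. The products are therefore linearly independent power series with rational coefficients. So every monomial in $k$ of degree $j$ is, up to terms of lower degree, a rational combination of finitely many coefficients of $p^j\theta^l$ in (\ref{mgf}). By induction on $j\le D$, for large $M$ every monomial $R$ of degree at most $D$ has a $\Psi_R\in\mathcal Z_M$ satisfying (i). Extend linearly. Take $M\ge2d+2$ and
\[
\Theta(z):=\sum_rz_r^2\prod_{i=1}^d(z_r-y_i)^2\in\mathcal Z_M.
\]

For (ii), let $z^*_r$ be a point of $\{0,y_1,\ldots,y_d\}$ nearest to $z_r$. The other $d$ points are at distance at least $1/2$ from $z_r$, so $\|z-z^*\|^2\le4^d\,\Theta(z)$. Also $|z_r^*|\le2|z_r|$, so $z^*$ has a type $k$ and $\Psi_R(z^*)=R(k)\ge0$. By the Cauchy--Schwarz inequality and (\ref{khin}),
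\[
|\me Z_p(z)^l-\me Z_p(z^*)^l|\le C\|z-z^*\|\,\|z\|^{l-1},\qquad1\le l\le M.
\]
Summing over the finitely many terms of $\Psi_R$ proves (ii).
\end{proof}

\end{document}
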